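\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\RP}{\mathbb{RP}}

\title{$k$-normal spheres and minimal triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fominykh and Martelli proved that, with three exceptions, closed irreducible and bounded hyperbolic $3$-manifolds have only trivial $k$-normal spheres in their minimal triangulations. We give a short self-contained proof. It uses neither spines nor Matveev's complexity, and works with handle decompositions subject to two numerical conditions.
\end{abstract}

\maketitle

\section*{Introduction}
This note contains a direct proof of a theorem of Fominykh and Martelli~\cite{FM}, stated below as Theorem~\ref{main:thm}. One argument covers all values of $k$, and both closed and bounded manifolds.

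\subsection*{Spheres in minimal triangulations}
A normal surface is assembled from triangles and squares lying in the tetrahedra of a triangulation. Matveev's \emph{$k$-normal surfaces}~\cite{Mat:book} may also contain longer polygons, each crossing an edge of its tetrahedron up to $k$ times. The octagons of almost normal surface theory appear when $k=2$. A surface containing only triangles is called \emph{trivial}.

\begin{thm}[Fominykh--Martelli]\label{main:thm}
Let $M$ be a compact connected $3$-manifold that is either closed and irreducible, or hyperbolic with non-empty boundary. Suppose that $M$ is not $S^3$, $\RP^3$, or $L_{3,1}$. Then, for every $k$, all $k$-normal spheres in a minimal triangulation of $M$ are trivial.
\end{thm}

Triangulations of bounded manifolds are ideal. For non-orientable manifolds, ``irreducible'' includes the absence of two-sided projective planes. The proof in~\cite{FM} needs the same convention, see Remark~\ref{P2:rem}, and we make no claim without it.

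The case $k=1$ goes back to Matveev~\cite{Mat90}, and the case $k=2$ to Jaco and Rubinstein~\cite{JR}. For general $k$, Fominykh and Martelli cut $M$ along the sphere and build a spine of the result from cones on four kinds of graphs, one of which has to be perturbed. They then quote two theorems of Matveev: complexity is additive under connected sums, and for these manifolds it equals the minimal number of tetrahedra.

\subsection*{Diagrams}
We replace all these steps by an argument on handle decompositions, which we call \emph{diagrams}. We require only that each $1$-handle is crossed at most three times by the $2$-handles, and that each $0$-handle carries at most four ends of $1$-handles that are crossed three times. These two conditions survive cutting along a $k$-normal sphere. They also survive the moves showing that a smallest diagram is a triangulation. We therefore never need to know the shapes of the pieces into which a $k$-normal surface cuts a tetrahedron.

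The plan of cutting along a sphere and then simplifying is that of the papers cited above. Proposition~\ref{triangulation:prop} is a handle counterpart of the second theorem of Matveev, and the use of inessential discs and annuli in Lemma~\ref{wall:lem} follows his idea. The move in that lemma is dual to the flattening of a bigon in Burton's treatment of crushing~\cite{Bu}, extended to ideal triangulations in~\cite{Bu:census, BPHH}. Those papers concern $k=1$ and work with explicit lists of cell shapes. Related simplifications of handle structures are used by Lackenby~\cite{La}. Our contribution is the choice of a class of decompositions for which the whole proof becomes short. None of the results just mentioned is assumed.

Section~\ref{surfaces:section} collects the terminology and the standard facts about $M$ that we need. Section~\ref{diagrams:section} introduces diagrams and proves Theorem~\ref{main:thm}.

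\section{Triangulations and surfaces}\label{surfaces:section}
We work in the piecewise-linear category. From now on, $M$ is a manifold as in Theorem~\ref{main:thm}.

Glue the faces of finitely many tetrahedra in pairs by simplicial maps. The resulting complex $T$ is a \emph{triangulation} of a closed $M$ if its underlying space is $M$. It is a triangulation of a bounded $M$ if removing small open stars of all its vertices leaves $M$. It is \emph{minimal} if no triangulation of $M$ has fewer tetrahedra.

A closed surface in the interior of $M$, transverse to $T$, is \emph{$k$-normal} if it meets each triangle in arcs with endpoints on different sides, and each tetrahedron in discs that cross any one of its edges at most $k$ times. The bound $k$ will play no role.

A bounded manifold is \emph{hyperbolic} if, once its boundary components with $\chi=0$ are removed, it has a complete hyperbolic metric of finite volume with geodesic boundary. We use the following properties of $M$.
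\begin{itemize}
\item[(A)] Every sphere in $M$ bounds a ball, and $M$ contains no projective plane.
\item[(B)] If $M$ is bounded, then $\pi_1(M)$ is infinite, and $\partial M$ is $\pi_1$-injective and contains no sphere. Every properly embedded annulus or M\"obius band whose boundary is not null-homotopic in $M$ is boundary-parallel.
\end{itemize}
In the closed case, (A) holds because a one-sided projective plane has a neighbourhood bounded by a sphere, and would force $M=\RP^3$. In the hyperbolic case, (A) and (B) are standard: such a manifold has no essential surface with $\chi\geqslant 0$, see for instance~\cite[Introduction]{Mar}.

A \emph{punctured $M$} is a manifold that becomes $M$ when its boundary spheres, if any, are capped off with balls. By (A), cutting a punctured $M$ along a sphere leaves a component that is again a punctured $M$. Attaching a $2$-handle along a curve that bounds a disc in the boundary only adds a puncture. In particular, two $2$-handles attached along parallel curves have the same effect as one, up to punctures.

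\begin{rem}\label{P2:rem}
The equality between complexity and the minimal number of tetrahedra, on which~\cite{FM} relies, is proved for closed manifolds without two-sided projective planes~\cite{MP, Mar}. It fails for $\RP^2\times S^1$. This manifold has a spine with one vertex, made of a fibre $\RP^2$ and an annulus joining two distinct projective lines in that fibre. It has no triangulation with one tetrahedron, since that would force $\dim H_1(\RP^2\times S^1;\mathbb{Z}_2)\leqslant 1$.
\end{rem}

\section{Diagrams}\label{diagrams:section}

\subsection{Definition}\label{definition:subsection}
Take finitely many balls, called \emph{cells}, and finitely many disjoint discs in their boundaries, called \emph{ports}. Identify the ports in pairs so as to obtain a connected manifold $H$. Each pair of ports gives a properly embedded disc in $H$, called a \emph{wall}.

Let $C$ be a finite set of disjoint two-sided simple closed curves in $\partial H$, transverse to the boundaries of the walls. We write $H[C]$ for $H$ with a $2$-handle attached along each curve. The \emph{valence} of a wall, and of its two ports, is the number of points in which its boundary meets $C$.

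\begin{defn}\label{diagram:defn}
The pair $(H,C)$, with its cells and walls, is a \emph{diagram of $M$} if $H[C]$ is a punctured $M$ and:
\begin{enumerate}
\item every wall has valence at most $3$;
\item every cell has at most four ports of valence $3$.
\end{enumerate}
A cell with exactly four ports of valence $3$ is \emph{full}.
\end{defn}

If we shrink the ports of a cell to points, the arcs of $C$ joining them form a graph in a sphere. We call it the \emph{graph of the cell}.

A triangulation $T$ of $M$ gives a diagram. Let $H$ be the complement of an open regular neighbourhood of the $1$-skeleton, with one cell in each tetrahedron and one wall in each triangle. Let $C$ consist of one meridian for each edge. Then $H[C]$ is $T$ minus open stars of the vertices, and the graph of every cell is the complete graph $K_4$.

Conversely, suppose that the graph of every cell is $K_4$ and that every curve meets a wall. The graph $K_4$ has only one embedding in the sphere up to homeomorphism, so each cell is a tetrahedron with a neighbourhood of its edges removed. The identifications of the ports determine a simplicial pairing $T$ of the faces. No edge is glued to itself in reverse, because the curves are two-sided. Hence $H[C]$ is $T$ minus open stars of the vertices.

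\subsection{Properties}
We show first that walls of small valence are unnecessary, and then that the smallest diagrams are triangulations.

\begin{lemma}\label{wall:lem}
If a diagram of $M$ has a wall $D$ of valence at most $2$, then $M$ has a diagram with fewer walls and no more full cells.
\end{lemma}

\begin{proof}
Let $(H,C)$ be the diagram and put $N=H[C]$. Cut $H$ along $D$ to get a possibly disconnected manifold $H'$, and let $C_0$ be the set of curves that miss $D$. If $D$ has valence $2$, the other curves leave two loose ends on each copy of $D$. Joining these ends across each copy gives a set $C_1$ of one or two closed curves in $\partial H'$. If $D$ has valence $0$ or $1$, put $C_1=\emptyset$.

The valences of the remaining walls have not increased. It is therefore enough to find a punctured $M$ among the components of $H'[C_0]$ or of $H'[C_0\cup C_1]$. We use the latter only when the curves of $C_1$ are two-sided.

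Suppose first that some curve $c$ crosses $D$ exactly once. The $1$-handle dual to $D$ cancels the $2$-handle attached along $c$. Indeed, together they form a ball attached to $H'$ along a disc, made of the two copies of $D$ and a band along $c$. If a second curve crosses $D$, absorbing this ball into $H'$ turns it into the curve of $C_1$. Hence $N\cong H'[C_0\cup C_1]$.

Otherwise, either $D$ misses $C$, or a single curve $c$ crosses it twice. In the first case put $F=D$. In the second, write the $2$-handle of $c$ as $B^2\times I$, let $\delta\subset B^2$ be the chord joining the two crossing points, and put $F=D\cup(\delta\times I)$. Then $F$ is a disc, annulus, or M\"obius band properly embedded in $N$. The two halves of the $2$-handle are balls attached to $H'$ along discs, so
$$N \text{ cut along } F\ \cong\ H'[C_0].$$
When $F$ is a two-sided annulus, this homeomorphism takes its two copies to annular neighbourhoods of the two curves of $C_1$. The curves of $\partial F$ are freely homotopic, so either all or none of them are null-homotopic in $M$.

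If none is, then $\partial F\subset\partial M$, and $F$ is boundary-parallel in $M$ by (B). Thus a component of $H'[C_0]$ is a punctured $M$.

If all are, then each bounds a disc in $\partial N$, either by (B) or because it lies on a sphere. Attaching $2$-handles to $N$ along $\partial F$ therefore gives another punctured $M$, which we call $N^+$. The cores of these handles extend $F$ to a closed surface $S\subset N^+$ with $\chi(S)>0$. By (A) this is a sphere. So $F$ is a disc or a two-sided annulus, and $N^+$ cut along $S$ has a component that is a punctured $M$.

Now $N^+$ cut along $S$ is obtained from $H'[C_0]$ by attaching a $2$-handle along each boundary curve of the two copies of $F$. If $F$ is a disc, these curves bound discs. If $F$ is an annulus, they are two parallel copies of each curve of $C_1$. In both cases the result is $H'[C_0\cup C_1]$ up to punctures.
\end{proof}

\begin{prop}\label{triangulation:prop}
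If $M$ has a diagram with $m$ full cells, then it has a triangulation with at most $m$ tetrahedra.
\end{prop}

\begin{proof}
Choose a diagram $(H,C)$ of $M$ with the fewest full cells, then with the fewest walls, and then with the fewest curves. By Lemma~\ref{wall:lem}, every wall has valence $3$. The graph of each cell is therefore trivalent, with $0$, $2$, or $4$ vertices.

\smallskip
\emph{Every cell is full.} Suppose that a cell has exactly two ports, belonging to different walls. Erasing one of these walls merges the cell with a neighbour, and the merged cell has as many ports as that neighbour had. This reduces the number of walls and keeps the number of full cells, which is impossible.

So a cell that is not full has no ports, or has two ports glued to each other. Then $H$ is a ball, or a genus-one handlebody with a single wall. In the second case $\pi_1(M)$ is generated by the core $x$ of $H$. Some curve crosses the wall once or three times, giving $x=1$ or $x^3=1$. In both cases $\pi_1(M)$ has order $1$ or $3$, so $M$ is orientable, and closed by (B). Then $\partial H$ is a Heegaard surface of genus at most one, and $M$ is $S^3$ or $L_{3,1}$. These were excluded.

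\smallskip
\emph{The graph of every cell is $K_4$.} Any other trivalent graph with four vertices has a cycle of length $1$ or $2$. Push this cycle slightly to a side that contains another vertex. The resulting curve has vertices on both sides. It meets $C$ at most twice, since only one edge leaves the cycle at each of its vertices. This curve bounds a disc in the cell, which we declare to be a new wall. A full cell has now been split into two cells that are not full, contrary to our choice.

\smallskip
\emph{If $\partial H[C]$ contains a sphere, it has no other component.} Suppose otherwise. Since $\partial H$ is connected, some $2$-handle has this sphere on one side and a different boundary component on the other. Deleting the handle drills out an arc joining the two components, and this has the same effect as capping off the sphere. We get a diagram of $M$ with the same walls, fewer curves, and no more full cells, again contrary to our choice.

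\smallskip
By the last claim, $H[C]$ is $M$ if $M$ is bounded, and $M$ minus a ball if $M$ is closed. Moreover, every curve meets a wall. Indeed, a curve missing the walls would bound a disc in a face of some $K_4$, and an innermost such curve would give a boundary sphere together with another boundary component. By Subsection~\ref{definition:subsection}, the diagram comes from a triangulation of $M$ with one tetrahedron for each full cell.
\end{proof}

\subsection{From $k$-normal spheres to diagrams}
A $k$-normal sphere gives a new diagram simply by cutting.

\begin{prop}\label{cut:prop}
Let $T$ be a triangulation of $M$ with $n$ tetrahedra, and let $\Sigma$ be a $k$-normal sphere that has non-triangular discs in $q$ of them. Then $M$ has a diagram with at most $n-q$ full cells.
\end{prop}

\begin{proof}
Let $(H,C)$ be the diagram of $T$. Take the neighbourhood of the $1$-skeleton so thin that $\Sigma$ lies in $H[C]$ and meets the $2$-handles in copies of their cores. Cut $H[C]$ along $\Sigma$. The cells are cut into balls and the walls into discs. The $2$-handles are cut into thinner $2$-handles, one for each segment into which $\Sigma$ divides an edge of $T$. Take these pieces as the new cells, walls, and $2$-handles, and keep a component that is a punctured $M$.

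The arcs of $\Sigma$ divide each triangle of $T$ into one \emph{central} region, which meets all three sides, and some \emph{corners} and \emph{strips}, which meet two. The corresponding walls have valence $3$ and $2$ respectively. The boundary of a tetrahedron $\Delta$ contains only four central regions. Hence both conditions of Definition~\ref{diagram:defn} hold, and $\Delta$ contains at most one full cell.

It remains to show that if $\Delta$ contains a full cell, then every disc $E$ of $\Sigma$ in $\Delta$ is a triangle. The full cell lies on one side of $E$, so $\partial E$ bounds a disc $Z\subset\partial\Delta$ containing no central region. If we divide the faces of $\Delta$ along $\partial E$ alone, then $Z$ is a union of corners and strips. Each of these is glued to its neighbours along two edge segments. A corner cannot be glued to a strip, because its segments end at a vertex of $\Delta$ and those of a strip do not. Strips alone would close up to form an annulus. So $Z$ consists of the three corners at one vertex, and $E$ is a triangle.
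\end{proof}

\subsection{Proof of Theorem~\ref{main:thm}}
Suppose that a triangulation $T$ of $M$ with $n$ tetrahedra contains a non-trivial $k$-normal sphere. Proposition~\ref{cut:prop} applies with $q\geqslant 1$ and gives a diagram of $M$ with fewer than $n$ full cells. Proposition~\ref{triangulation:prop} then gives a triangulation of $M$ with fewer than $n$ tetrahedra, so $T$ is not minimal. \qed

\begin{thebibliography}{99}

\bibitem{Bu} B.~A.~Burton, \emph{A new approach to crushing $3$-manifold triangulations}, Discrete Comput. Geom. \textbf{52} (2014), 116--139.

\bibitem{Bu:census} B.~A.~Burton, \emph{The cusped hyperbolic census is complete}, arXiv:1405.2695.

\bibitem{BPHH} B.~A.~Burton, T.~de~Paiva, A.~He, C.~O.~Y.~Hui, \emph{Crushing surfaces of positive genus}, arXiv:2403.11523.

\bibitem{FM} E.~Fominykh, B.~Martelli, \emph{$k$-normal surfaces}, arXiv:math/0606099.

\bibitem{JR} W.~Jaco, J.~H.~Rubinstein, \emph{$0$-efficient triangulations of $3$-manifolds}, J. Differential Geom. \textbf{65} (2003), 61--168.

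\bibitem{La} M.~Lackenby, \emph{Exceptional surgery curves in triangulated $3$-manifolds}, arXiv:math/9907093.

\bibitem{Mar} B.~Martelli, \emph{Complexity of $3$-manifolds}, arXiv:math/0405250.

\bibitem{MP} B.~Martelli, C.~Petronio, \emph{A new decomposition theorem for $3$-manifolds}, arXiv:math/0105034.

\bibitem{Mat90} S.~Matveev, \emph{Complexity theory of three-dimensional manifolds}, Acta Appl. Math. \textbf{19} (1990), 101--130.

\bibitem{Mat:book} S.~Matveev, \emph{Algorithmic topology and classification of $3$-manifolds}, Springer, 2003.

\end{thebibliography}

\end{document}
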